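# Coding multitype forests from their leaves: application to the scaling limits of branching forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We code a $d$-type forest by $d$ stacks which record how it is erased from its leaves. A continuous version of this coding constructs the genealogical tree of a critical or subcritical multitype continuous-state branching process. We give necessary and sufficient conditions for branching forests to converge to this tree in the Gromov–Prokhorov and Gromov–Hausdorff–Prokhorov topologies, and we show that it is compact exactly when each type satisfies Grey's condition. We also obtain the limits of forests conditioned on their total population vector. All these results follow from one invariance principle for multitype forests with prescribed degrees, in which the types may change slowly, quickly, or both.

## 1. Introduction

A single type branching forest is determined by its Lukasiewicz–Harris path, the random walk whose steps are the offspring numbers minus one. When such walks converge after rescaling, one expects the forests to converge too. Aldous [Al] proved this in the Brownian case. Le Gall and Le Jan [LL] associated a continuous forest to a spectrally positive Lévy process, and the corresponding limit theorem, restated in terms of trees, reads as follows.

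**Theorem 1.1** (Duquesne and Le Gall [DL, Theorem 2.3.1]). *Consider critical or subcritical progeny laws with coding walks $X_p$, and integers $h,b\to\infty$ such that $X_p(\lfloor hbt\rfloor)/b$ converges to a Lévy process with infinite variation which does not drift to $+\infty$. Suppose that for each $\delta>0$, the probability that $b$ individuals have no descendant at generation $\lfloor\delta h\rfloor$ stays bounded away from $0$. Then the forest with $b$ trees, edges of length $1/h$ and vertices of mass $1/(hb)$ converges to a compact Lévy forest.*

Duquesne and Winkel [DW] recently obtained a version in a weaker topology which does not require compactness. Blanc-Renaudie [B1] proved the analogous results for uniform trees with prescribed degrees.

Chaumont and Liu [CL] coded $d$-type forests by $d$ independent $d$-dimensional random walks and deduced the law of the total population. They predicted that this coding should lead to invariance principles, and to continuous multitype forests driven by $d$ Lévy processes. These processes were studied by Chaumont and Marolleau [CM], who noted that continuous multitype trees were not defined for general mechanisms. Our aim is to construct these trees and to prove the multitype form of Theorem 1.1, with necessary and sufficient conditions.

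We first fix the notation. Write $[d]=\{1,\dots,d\}$. For each $p$, consider a branching forest started from $r_j$ individuals of type $j$, in which the progeny of an individual of type $i$ has law $\nu_i$ on $\mathbb Z_+^d$. Let $Z_t$ be the vector of sizes of generation $t$ and let $O=\sum_tZ_t$. The coding walks $X_p^{(i)}=(X_p^{i,j})_{j\in[d]}$ are independent, and the steps of $X_p^{(i)}$ have law $\nu_i$ shifted by $-e_i$. We usually omit the index $p$. Our basic assumption is that there are integers $h,b_1,\dots,b_d\to\infty$ and Lévy processes $X^{(i)}$ such that
$$\big(X_p^{i,j}(\lfloor hb_it\rfloor)/b_j\big)_{j\in[d],\,t\ge0}\Longrightarrow X^{(i)},\qquad i\in[d],\tag{1.1}$$
in the Skorokhod space. Then $X^{i,j}$ is a subordinator for $i\ne j$, and $X^{j,j}$ is spectrally positive, with Laplace exponent $\Psi_j$. For $\rho\in(0,\infty)^d$, let $T=T_\rho$ be the smallest solution of
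$$\rho_j+\sum_iX^{i,j}(T_i-)=0,\qquad j\in[d].$$

We consider rooted metric spaces carrying $d$ finite measures. The Gromov–Prokhorov (GP) distance between two of them is the infimum, over isometric embeddings in a common space, of the distance between the roots plus the $d$ Prokhorov distances. Adding the Hausdorff distance gives the Gromov–Hausdorff–Prokhorov (GHP) distance. We denote by $\mathbf F_p$ the branching forest with its ancestors joined to an extra root, with edges of length $1/h$, and with a $j$-th measure giving mass $1/(hb_j)$ to each individual of type $j$.

Most known results concern a fixed progeny law, for which the types mix so quickly that the limit is a single type tree [Mi, Be, Ra, HS]. For such a law with exponential moments, Addario-Berry, Beltran, Stufler and Thévenin [ABST] proved convergence to the Brownian tree under conditioning on the vector $O$. In the regime (1.1) the types survive in the limit. There, Clancy [Cl] obtained a Ray–Knight theorem for height processes of the separate types. The closest work to ours is that of Angtuncio Hernández and Clancy [AC]. They glue single type Lévy trees together and give sufficient conditions for convergence to a compact limit, when the monochromatic subtree of the root is conditioned to be large. We use neither gluing nor height processes.

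**Theorem 1.2.** *Assume (1.1), that $r_j/b_j\to\rho_j>0$ for all $j$, and that $T$ is a.s. finite.*

1. *$\mathbf F_p$ converges in law for the GP topology if and only if every $X^{j,j}$ has infinite variation.*

*Assume that this holds. The limit is then the multitype Lévy forest $\mathcal T$ constructed in Section 3, and:*

2. *$\mathcal T$ is a.s. compact if $\int^\infty dx/\Psi_j(x)<\infty$ for all $j$, and a.s. non-compact otherwise.*
3. *The convergence holds for the GHP topology if and only if*
$$\liminf_p\mathbb P\big(Z_{\lfloor\delta h\rfloor}=0\big)>0\quad\text{for all }\delta>0.\tag{1.2}$$
4. *The images of the $d$ measures of $\mathcal T$ under the distance to the root are jointly distributed as $(\mathcal Z^j_t\,dt)_{j\in[d]}$. Here $\mathcal Z$ is the multitype continuous-state branching process $\mathcal Z^j_t=\rho_j+\sum_iX^{i,j}\big(\int_0^t\mathcal Z^i_s\,ds\big)$.*

No irreducibility or moment condition is required. We next condition on the total population, for forests and for single trees.

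**Theorem 1.3.** *Assume (1.1) and that every $X^{j,j}$ has infinite variation. Let $n_j/(hb_j)\to T_j$, where $T\in(0,\infty)^d$ is now given. Assume either that $r_j/b_j\to\rho_j>0$ for all $j$, or that $r=e_1$, in which case set $\rho=0$. Suppose that for $s\in(0,1]$ the vector $\sum_iX^{(i)}(sT_i)$ has a bounded continuous density $g_s$, that $g_1(-\rho)>0$, and that*
$$\sup_{z\in\mathbb Z^d}\Big|b_1\cdots b_d\,\mathbb P\Big(\sum_iX_p^{(i)}(\lfloor sn_i\rfloor)=z\Big)-g_s\big((z_j/b_j)_j\big)\Big|\to0.\tag{1.3}$$
*Let $\mathbb P^{\rm br}$ be the law of $X$ conditioned on $\sum_iX^{(i)}(T_i)=-\rho$. Let $W=\det(-X^{i,j}(T_i))$, with the first row and column deleted when $r=e_1$, and assume that $\mathbb P^{\rm br}(W>0)>0$.*

*Then, conditionally on $O=n$, $\mathbf F_p$ converges in law for the GP topology. The limit is the forest constructed as in Theorem 1.2, with $X$ having law $W\cdot\mathbb P^{\rm br}/\mathbb E^{\rm br}[W]$. The convergence holds for the GHP topology if moreover, for all $j$,*
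$$\lim_{y\to\infty}\limsup_p\int_y^{b_j}\frac{dx}{\Psi_j^p(x)}=0,\qquad\Psi_j^p(x)=hb_j\,\mathbb E\Big[\frac{\zeta_jx}{b_j}-1+\Big(1-\frac x{b_j}\Big)^{\zeta_j}\Big],\tag{1.4}$$
*where $\zeta_j$ is the minimum of $b_j$ and the number of type $j$ children of an individual of type $j$.*

For a fixed progeny law, the same method replaces the exponential moments of [ABST] by second moments. Call $\nu$ non-degenerate if some type can have two or more children.

**Theorem 1.4.** *Let $\nu$ be fixed, irreducible, critical and non-degenerate, with finite second moments. Let $\alpha,\eta$ be the left and right Perron vectors of its mean matrix $(m_{ij})$, with $\sum\alpha_j=\sum\alpha_j\eta_j=1$, and set*
$$\sigma^2=\sum_i\alpha_i\sum_z\nu_i(z)\Big[\Big(\sum_j\eta_jz_j\Big)^2-\sum_j\eta_j^2z_j\Big].$$
*Condition a tree with a given root type on $O=n$, where $n_j=\alpha_jN+O(\sqrt N)$ and this event has positive probability. Give its edges length $\sigma/\sqrt N$ and equip it with the uniform probabilities on the $d$ types. As $N\to\infty$, it converges for the GHP topology to the Brownian tree coded by twice the normalized excursion, with $d$ copies of its mass measure.*

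The three theorems follow from Theorem 3.3, an invariance principle for uniform multitype forests with prescribed degrees. Its limits are multitype versions of the inhomogeneous continuum random trees of [CP], and they are given by an explicit line-breaking construction. We do not treat supercritical limits, and the construction uses extra randomness besides the jumps of $X$.

Our coding belongs to the family of Prüfer codes. Versions for coloured trees go back to Knuth [Kn], and removing leaves in rounds goes back to Neville [Ne]. Its admissibility condition is the last exit tree of the BEST theorem on Euler tours. For one type, the use of the related code of [FF] for scaling limits, the random positions of Section 4, and conditions of the form (1.4) are due to Blanc-Renaudie [B1, B2].

Section 2 presents the coding, which is deterministic. In Section 3 we construct the continuous forests, state Theorem 3.3 and derive Theorems 1.2–1.4 from it. Theorem 3.3 is proved in Section 4.

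## 2. Multitype forests with given degrees

### 2.1. The space of forests

A *degree table* consists of disjoint sets $V_1,\dots,V_d$ of *vertices* and $S_1,\dots,S_d$ of *slots*, with $|V_j|=|S_j|=n_j\ge1$. Each slot has an *owner* in $V\cup\{\varnothing\}$, where $V=\bigcup V_j$. The elements of $V_j$ and $S_j$ have type $j$, and $\varnothing$ has type $0$. A slot of type $j$ is a place for a child of type $j$.

Let $D_j(v)$ be the number of slots of type $j$ owned by $v$. Set $K_{ij}=\sum_{v\in V_i}D_j(v)$ and $K_{0j}=r_j=D_j(\varnothing)$.

A *forest* $F$ on the table puts each vertex in a slot of its own type, one vertex per slot. The *parent* of a vertex is the owner of its slot, and we require that there be no cycle. Thus $F$ is a tree rooted at $\varnothing$.

For $B\subset V$, the subforest $F[B]$ consists of $B$ and its ancestors. For a subforest $G$, we write $|G|$ for its number of vertices other than $\varnothing$. We write $E_t(G)$ for the set of vertices of $G$ which have a descendant in $G$, $t$ generations later. Finally, a map $A:I\to I\cup\{0\}$ is *acyclic* if its iterates lead every point to $0$.

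### 2.2. Coding forests by stacks

A *stack system* is an ordering of each $S_j$ from bottom to top. It is *admissible* if the map which sends $j$ to the type of the owner of the bottom slot of $S_j$ is acyclic.

A *peeling* removes the vertices of a forest one at a time, each being a leaf of what remains. A *rule* chooses the next leaf as a function of the vertices already removed and of their slots. When a vertex of type $j$ is removed, we write its slot in the highest free place of stack $j$.

**Proposition 2.1.** *For every rule, peeling is a bijection from the forests on a table onto the admissible stack systems.*

*Proof.* The bottom slot of stack $j$ is that of the last removed vertex of type $j$. Its owner is $\varnothing$ or is removed later. Hence the system is admissible.

Conversely, take an admissible system. Call a remaining vertex a leaf if it owns no remaining slot. Choose a leaf by the rule, put it in the top remaining slot of its type, and delete both. At each stage the numbers of remaining vertices and slots of each type agree, and remaining slots are owned by $\varnothing$ or by remaining vertices.

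If stack $j$ is not empty, its bottom slot remains. So its owner is $\varnothing$, or the stack of the owner's type is not empty. By admissibility, a slot of $\varnothing$ remains as long as any slot does. The remaining vertices then own fewer slots than their number, so one of them is a leaf. The procedure therefore exhausts $V$. Parents are removed after their children, so it yields a forest, and the two constructions are inverse to each other. $\square$

By the matrix tree theorem [Tu], the number of forests is therefore
$$\prod_j(n_j-1)!\sum_{A\text{ acyclic}}\prod_jK_{A(j)j}=\prod_j(n_j-1)!\;\det(n_j1_{i=j}-K_{ij}).\tag{2.1}$$
This count is known, see [CL, BM]. What we need is that any rule turns a uniform admissible system into a uniform forest.

We say that the peeling is in *state* $m\in\mathbb Z_+^d$ when the $m_j$ lowest slots of each stack $j$ remain. Let $V(m)$ be the set of vertices which own one of these slots, and set
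$$\Phi_j(m)=|V(m)\cap V_j|,\qquad\Lambda(m)=|m|-|\Phi(m)|,$$
where $|m|=\sum m_j$. If $N_v$ is the number of remaining slots owned by $v$, then
$$\Lambda(m)=N_\varnothing+\sum_{v\in V}(N_v-1)_+.\tag{2.2}$$
Both $\Phi$ and $\Lambda$ increase with the set of remaining slots.

**Lemma 2.2.** *Fix an admissible system.*

1. *In state $m$ there are $m_j-\Phi_j(m)$ leaves of type $j$, hence $\Lambda(m)$ leaves in all. A* round, *which removes all the current leaves, leads to the state $\Phi(m)$. Starting from a subforest $G$, $t$ rounds leave $E_t(G)$.*
2. *Removing leaves outside a set $B$ for as long as possible leaves $F[B]$. The final state is the largest solution of $m_j=|(V(m)\cup B)\cap V_j|$, $j\in[d]$. It depends only on the stacks and on $B$.*

*Proof.* Part 1 holds because the remaining vertices which are not leaves form $V(m)$. In part 2, the final remaining set is $V(m)\cup B$, so the final state is a solution. Let $m'$ be another solution. If the current state satisfies $m\ge m'$ and there is a leaf of type $j$ outside $B$, then $m_j>|(V(m)\cup B)\cap V_j|\ge m'_j$. So $m\ge m'$ throughout. $\square$

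A state with $\Phi(m)\le m$ is called *feasible*. Every state of a peeling is feasible. Part 2 is the counterpart, seen from the leaves, of the smallest solution which gives the total population in [CL].

## 3. Continuous multitype forests and limits of branching forests

### 3.1. Construction

Let $\mathcal C$ be a finite set of *classes*, and give $\varnothing$ the class $0$. A *parameter* $\Theta$ consists of the following nonnegative data:

- numbers $\beta_a$, for $a\in\mathcal C$;
- rates $q_{aa'}$, for $a\in\mathcal C$ and $a'\in\mathcal C\cup\{0\}$ with $a'\ne a$;
- *hubs* $u=1,2,\dots$, each with a class ${\rm cl}(u)\in\mathcal C$ and rates $(\theta_{ua})_{a\in\mathcal C}$, such that $\sum_{{\rm cl}(u)=a}\theta_{ua}^2<\infty$ and $\sum_{{\rm cl}(u)\ne a}\theta_{ua}<\infty$.

With $\varphi(y)=y-1+e^{-y}$, set
$$Q_{aa'}=q_{aa'}+\sum_{{\rm cl}(u)=a'}\theta_{ua},\qquad\psi_a(x)=q_{a0}x+\tfrac12\beta_ax^2+\sum_u\varphi(\theta_{ua}x).$$
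We require that no $\psi_a$ vanish identically, and that one of two cases hold.

- *Forest case:* $\prod_aQ_{aA(a)}>0$ for some acyclic $A$.
- *Tree case:* all $q_{a0}$ vanish, a class $a_*$ is distinguished, and $\prod_{a\ne a_*}Q_{aA(a)}>0$ for some acyclic $A$ with $A(a_*)=0$.

*Stack* $a$ is a copy of $[0,\infty)$ carrying the following slots, all chosen independently.

- Hub $u$ owns the points of a Poisson process of rate $\theta_{ua}$.
- Each point of a Poisson process of rate $q_{aa'}$ has a new owner of class $a'$, or the owner $\varnothing$ if $a'=0$.
- For each atom $(x,y)$ of a Poisson measure of intensity $\beta_a1_{x<y}\,dx\,dy$, a new owner of class $a$ owns both $x$ and $y$.

There is also a *bottom slot* at $0$. Its owner is a hub $u$ with ${\rm cl}(u)\ne a$, with weight $\theta_{ua}$, or a new owner of class $a'$ (again $\varnothing$ if $a'=0$), with weight $q_{aa'}$. These choices are independent, conditioned on the induced map on classes being acyclic. In the tree case, the bottom slot of $a_*$ is owned by $\varnothing$.

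A slot is *foreign* if the class of its owner is not that of its stack. "Below $L$" means in $[0,L)$. A slot below $L$ is *visible at level $L$* if it is foreign or if its owner has another slot below $L$, in any stack. There are a.s. finitely many such slots. The *diagram at level $L$* records their stacks and positions, their partition by owners, and the classes of these owners.

For $x\in[0,L]^{\mathcal C}$, the slots *below $x$* are those of each stack $a$ which are below $x_a$. Set
$$\lambda_a(x)=\#\{\text{visible slots of stack }a\text{ below }x\}-\#\{\text{owners of class }a\text{ with a visible slot below }x\}.$$
This does not depend on $L$, since an invisible slot would add one to both terms. The function $\lambda_a$ is a left-continuous step function. It is nondecreasing in $x_a$, with unit jumps, and nonincreasing in the other coordinates. The sum $\sum_a\lambda_a(x)$ is given by (2.2). We put
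$$\Lambda_a(y)=\sum_{a'}\lambda_{a'}(ye_a),\qquad U_a(y)=\lambda_a(ye_a).$$

**Lemma 3.1.** *Let $M$ be a nondecreasing random function on an interval with left end $y$. Suppose that its mean $\bar M$ is continuous and positive, and that $\operatorname{Var}M\le c\bar M$. With probability at least $1-8c/\bar M(y)$, we have $M\ge\bar M/4$ throughout, and also $M\le4\bar M$ if $\bar M$ is unbounded.*

*Proof.* Choose points at which $\bar M=2^l\bar M(y)$, $l\ge0$. By Chebyshev's inequality, $|M-\bar M|\le\bar M/2$ at all of them, except with probability $\sum_l4c2^{-l}/\bar M(y)$. Monotonicity gives the bounds in between. $\square$

If $N$ is a sum of independent Bernoulli variables, the Efron–Stein inequality gives
$$\operatorname{Var}(N-1)_+\le\mathbb E[N1_{N\ge2}]\le2\,\mathbb E(N-1)_+.$$
The same bound follows for Poisson variables. Apart from the bottom slot, which adds at most one, $\Lambda_a$ thus has mean $\psi_a$ and variance at most $2\psi_a$. Hence almost surely
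$$\Lambda_a(x)\asymp\psi_a(x)\quad\text{as }x\to\infty.\tag{3.1}$$

A *walker* started in stack $a$ from a state $x$ lowers $x_a$ at unit speed. When it reaches a slot, this slot is removed, as it is no longer below $x$. If the owner is $\varnothing$ or still has a slot below $x$, the walker stops. Otherwise it continues in the stack of the owner's class. Invisible slots have no effect on it.

**Lemma 3.2.** *For $\mathbf k\in\mathbb Z_+^{\mathcal C}$, the set $\{x:\lambda(x)\le\mathbf k\}$ has a largest element $x(\mathbf k)$. We have $\lambda(x(\mathbf k))=\mathbf k$ and $x(0)=0$, and each $x_a(\mathbf k)$ is the position of a slot. If $x\ge x(\mathbf k)$ and $\lambda(x)\ge\mathbf k+e_a$, a walker started in stack $a$ stops at a state $x'\ge x(\mathbf k)$ with $\lambda(x')=\lambda(x)-e_a$.*

*Proof.* The set contains $0$ and is bounded by (3.1). It is stable under coordinatewise maxima and increasing limits, so it has a largest element. By maximality, $\lambda_a$ jumps above $\mathbf k_a$ just after $x_a(\mathbf k)$. This gives the value of $\lambda$ and the slot.

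If $\lambda(x)=0$, then $\varnothing$ owns no slot below $x$, by (2.2). Suppose that $x_a>0$, and let $a'\neq0$ be the class of the owner of the bottom slot of $a$. Then $\lambda_{a'}(x)=0$ forces $x_{a'}>0$. Iterating contradicts acyclicity, so $x(0)=0$.

While the walker is in stack $a'$, the current value of $\lambda$ is $\lambda(x)-e_a+e_{a'}$. Its coordinate $a'$ exceeds $\mathbf k_{a'}$. By monotonicity, this is impossible at a state which dominates $x(\mathbf k)$ and agrees with it in coordinate $a'$. So the state keeps dominating $x(\mathbf k)$, and the walker stops after finitely many visible slots. $\square$

Fix a periodic sequence $a_1,a_2,\dots$ containing every class. For an integer $k$, write $\mathbf k=e_{a_1}+\dots+e_{a_k}$. By Lemma 3.2, the $k$-th walker, started in stack $a_k$ from $x(\mathbf k)$, stops at $x(\mathbf k-e_{a_k})$. Regard its trajectory as a segment whose starting point is a leaf $\xi_k$.

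If this walker stops at a slot of $\varnothing$, glue the end of the segment to the root. Otherwise, the last slot of the owner is removed by a walker with a smaller index, since $x(0)=0$. Glue the end of the segment at the corresponding point of that walker's segment.

The first $k$ segments form a real tree $R_k$, and we let $\mathcal T$ be the completion of $\bigcup_kR_k$. When
$$\psi_a(x)/x\to\infty\quad\text{for all }a,\tag{3.2}$$
we shall see that the empirical measures of the leaves of class $a$ converge in probability to a probability measure $\mu_a$ on $\mathcal T$.

With one class, no hub and $\beta=1$, the tree case is Aldous's line-breaking construction of the Brownian tree [Al].

### 3.2. The invariance principle

Consider a sequence of degree tables and numbers $h\to\infty$ with $h=o(n_j)$ for all $j$. The matrix $P(j,i)=K_{ij}/n_j$ gives the law of the type of the owner of a uniform slot of type $j$.

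Fix a partition $\mathcal C$ of $[d]$ into classes. Vertices and slots inherit the class of their type, and we write $n_a=\sum_{j\in a}n_j$, and similarly $m_a$. Let $P^a$ be the stochastic matrix on $a$ which agrees with $P$ off the diagonal. Let $\tau$ be one plus the largest mean hitting time of a state in the chains $P^a$.

**(H1)** Each $P^a$ is irreducible, its stationary law $\pi^p$ converges to a positive vector $(\pi_j)_{j\in a}$, and $\tau=o(h)$.

This is automatic when the classes are singletons. Give each slot $s$ of type $j$ the weight $\omega(s)=\pi_jh/n_j$. Let $\theta_a(v)$ be the total weight of the slots of class $a$ owned by $v$. Let $\gamma_a(v)$ be the sum of $\omega(s)\omega(s')$ over ordered pairs of distinct such slots. We assume that, for some parameter $\Theta$:

**(H2)** The vertices can be listed as $v_1,v_2,\dots$ so that, for each $u$, $v_u$ has class ${\rm cl}(u)$ for large $p$ and $\theta_a(v_u)\to\theta_{ua}$. Moreover $\lim_{M\to\infty}\limsup_p\max_{u>M}\theta_a(v_u)=0$.

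**(H3)** $\displaystyle\sum_{{\rm cl}(v)=a}\gamma_a(v)\to\beta_a+\sum_{{\rm cl}(u)=a}\theta_{ua}^2$, and $\displaystyle\sum_{{\rm cl}(v)=a'}\theta_a(v)\to Q_{aa'}$ for all $a'\ne a$, including $a'=0$.

**(H4)** In the tree case, $\varnothing$ owns exactly one slot, and this slot has class $a_*$.

The tables and $\Theta$ may be random, provided that these hypotheses hold a.s. with deterministic $h$, $\mathcal C$ and $\pi$.

Select each slot $s$ of class $a$ independently with probability $1\wedge x\omega(s)$. Given the table, let $\psi_a^p(x)$ be the mean of (2.2) for the selected slots.

**Theorem 3.3.** *Assume (H1)–(H4). Given the table, let $F$ be a uniform forest on it, with edges of length $1/h$ and the uniform probabilities $\mu_j^p$ on the sets $V_j$.*

1. *$F$ converges in law for the GP topology if and only if (3.2) holds a.s. The limit is then $(\mathcal T,(\mu_{{\rm cl}(j)})_{j\in[d]})$.*

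*Assume (3.2). Then:*

2. *Given $\Theta$, $\mathcal T$ is a.s. compact if $\int^\infty dx/\psi_a(x)<\infty$ for all $a$, and a.s. non-compact otherwise.*
3. *The convergence holds for the GHP topology if and only if $|E_{\lfloor\delta h\rfloor}(F)|/h$ is tight for every $\delta>0$.*
4. *This is the case if $\tau\log(|n|/h)=o(h)$ in probability and, for all $a$ and $\varepsilon>0$,*
$$\lim_{y\to\infty}\limsup_p\mathbb P\Big(\int_y^{n_a/h}\frac{dx}{\psi_a^p(x)}>\varepsilon\Big)=0.\tag{3.3}$$

When $\tau$ is bounded, the first condition of part 4 follows from (3.3), because $\psi_a^p(x)\le hx$.

**Remark 3.4.** Every $\Theta$ satisfying (3.2) arises in this way, so the measures $\mu_a$ are always defined. Take singleton classes and $h=p^2$, and let $M_p\to\infty$ slowly. Give each hub $u\le M_p$ exactly $\lfloor p\theta_{ua}\rfloor$ slots of type $a$. Add $\lfloor pq_{aa'}\rfloor$ vertices of type $a'$ with one slot of type $a$, and $\lfloor\beta_ap^2/2\rfloor$ vertices of type $a$ with two slots of type $a$. Give $\varnothing$ either $\lfloor pq_{a0}\rfloor$ slots of each type $a$, or its single slot.

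By (3.2), there are now more slots than vertices of each type. Add vertices of type $a$ with one slot of type $a$ until there are $p^3$ slots of that type. Then add childless vertices until $n_a=p^3$.

### 3.3. Branching forests

Label the individuals of each type of a finite branching forest uniformly at random. Given $n$, each pair made of a table and a forest on it has probability $\prod_i\prod_{v\in V_i}\nu_i(D(v))/\prod_jn_j!$. So the forest is uniform given its table, and by (2.1) the table has probability
$$\frac{\det(n_j1_{i=j}-K_{ij})}{n_1\cdots n_d}\prod_i\prod_{v\in V_i}\nu_i(D(v)).\tag{3.4}$$
Summing over tables gives the law of the total population found in [CL].

Let $\sigma_j^2$ be the Gaussian coefficient of $X^{j,j}$, and let $\kappa_{ij}$ be the drift of the subordinator $X^{i,j}$. We define a parameter with $\mathcal C=[d]$. Each jump $\Delta$ of $X^{(i)}$ on $[0,T_i]$ is a hub $u$ of class $i$, and
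$$\theta_{uj}=\frac{\Delta_j}{T_j},\qquad\beta_j=\frac{\sigma_j^2}{T_j},\qquad q_{ji}=\frac{\kappa_{ij}T_i}{T_j},\qquad q_{j0}=\frac{\rho_j}{T_j}.\tag{3.5}$$
The *multitype Lévy forest* is the corresponding tree $\mathcal T$, with the measures $T_j\mu_j$.

**Proof of Theorem 1.2.** Explore the forest generation by generation, giving the $l$-th individual of type $i$ the progeny prescribed by the $l$-th step of $X_p^{(i)}$. By induction on the generation, $O$ is the smallest $n$ such that $r_j+\sum_iX_p^{i,j}(n_i)\le0$ for all $j$, as in [CL]. The table is made of the first $O_i$ steps of each walk. The walks converge jointly with their quadratic variations [JS, Section VI.6], and by Skorokhod's representation we may assume that they do so a.s.

We use three facts from [CM, Lemma 2.1 and Proposition 3.1].

- Any $t$ with $\sum_iX^{(i)}(t_i-)\le-\rho$ dominates $T_\rho$.
- Each $X^{(i)}$ is a.s. continuous at the $i$-th coordinate of $T_\rho$.
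- $\log\mathbb Ee^{-\langle\lambda,T_\rho\rangle}$ is linear in $\rho$.

Write $\rho+\varepsilon$ for $(\rho_j+\varepsilon)_j$. By the first and third facts, $T_{\rho+\varepsilon}$ is a.s. finite and decreases to $T$ as $\varepsilon\downarrow0$. By the second, every limit point $t$ of $(O_i/(hb_i))_i$ satisfies $t\le T_{\rho+\varepsilon}$. Since $X$ has no negative jumps, the first fact gives $t\ge T$. So $O_i/(hb_i)\to T_i$, which is positive because $\rho_i>0$. In particular, the forest is finite with probability tending to one.

Since $X^{(i)}$ is continuous at $T_i$, the large steps, the sums of the steps and the sums of their squares up to time $O_i$ all converge. Moreover
$$\sum_{v\in V_j}D_j(v)(D_j(v)-1)=\sum_{v\in V_j}(D_j(v)-1)^2+X_p^{j,j}(O_j).$$
Hence (H1)–(H4) hold with singleton classes and the parameter (3.5), in the forest case. Condition (3.2) says that $\sigma_j>0$ or that the jumps of $X^{j,j}$ are not summable. This proves part 1.

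For part 2, it suffices to show that $\psi_j(T_jx)\asymp\Psi_j(x)$ a.s. as $x\to\infty$. This is clear if $\sigma_j>0$, so suppose that $\sigma_j=0$. For rational $s>0$, let $M(x)$ be the sum of $\varphi(x\Delta)/x$ over the jumps $\Delta\le1$ of $X^{j,j}$ on $[0,s]$. This function is nondecreasing. Its variance is bounded, and its mean is $s\Psi_j(x)/x+O(1)$, which tends to infinity. By Lemma 3.1, $M(x)\asymp\Psi_j(x)/x$ a.s. The other terms of $\psi_j$ are $O(x)$, and we conclude by placing $T_j$ between two rationals.

For part 3, let $w_j$ be the probability that an individual of type $j$ has descendants $\lfloor\delta h\rfloor$ generations later. Condition (1.2) says that $b_jw_j$ is bounded for all $j$ and $\delta$. Suppose that it holds. The rank of an individual in the exploration does not depend on its descendants. So, among the first $chb_j$ individuals of type $j$, the mean number which belong to $E_{\lfloor\delta h\rfloor}(F)$ is at most $chb_jw_j=O(h)$. Since $O_j/(hb_j)$ is tight, the criterion of Theorem 3.3(3) holds.

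If (1.2) fails, the number of trees of height at least $\lfloor\delta h\rfloor$ tends to infinity along a subsequence. The criterion then fails for $\delta/2$.

Finally, by [CPU, Corollary 1], assumption (1.1) implies that $(Z^j_{\lfloor ht\rfloor}/b_j)_j$ converges to $\mathcal Z$. GP convergence implies convergence of the images of the measures under the distance to the root. This gives part 4. $\square$

**Proof of Theorem 1.3.** Call *bridge law* the law of the first $n_i$ steps of the walks, conditioned on $\sum_iX_p^{(i)}(n_i)=-r$. Let $W_p=\det(-X_p^{i,j}(n_i))/\prod b_j$, the product being over $j\ge2$ if $r=e_1$. By (3.4), the conditioned table has the bridge law biased by $W_p$. When $r=e_1$, adding all the rows to the first one shows that the determinant equals the minor used to define $W$.

Under the bridge law, consider the first $n_i-\lfloor sn_i\rfloor$ steps of each walk. By (1.3), they have a density with respect to the unconditioned law which is, up to a uniformly small error,
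$$g_s(-\rho-\text{their rescaled sum})/g_1(-\rho).$$
So their large steps, sums and sums of squares converge to those of $X$ under $\mathbb P^{\rm br}$.

By exchangeability, any family of at most $\lceil n_i/2\rceil$ steps of each walk has a bounded density with respect to the unconditioned law. The contribution of the last $\lfloor sn_i\rfloor$ steps is therefore small in probability as $s\to0$, uniformly for large $p$. Thus the three statistics of the whole bridge converge, and $W_p$ converges in law to $W$ jointly with them.

By (2.1), $0\le W_p\le\prod_j(-X_p^{j,j}(n_j)/b_j)$, the product being over the same $j$ as before. The steps of $X_p^{j,j}$ are at least $-1$. So (1.1) bounds the exponential moments of the negative part of each rescaled half of this walk. By the density bound, $W_p$ is uniformly integrable under the bridge law. The conditioned tables thus converge to (3.5) under $W\cdot\mathbb P^{\rm br}/\mathbb E^{\rm br}[W]$.

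Under this law $W>0$. By the matrix tree theorem, this is the requirement of the forest case, or of the tree case with $a_*=1$. Theorem 3.3(1) applies after Skorokhod's representation.

Now assume (1.4). For $0<x\le b_j$, set
$$M(x)=\frac1x\sum_v\Big[\frac{\zeta(v)x}{b_j}-1+\Big(1-\frac x{b_j}\Big)^{\zeta(v)}\Big],\qquad\zeta(v)=D_j(v)\wedge b_j,$$
where $v$ runs over the first half of $V_j$. Then $\psi_j^p(xn_j/(hb_j))\ge xM(x)$, and $M$ is nondecreasing by convexity.

Under the unconditioned law, the mean of $M(x)$ is of order $\Psi_j^p(x)/x$. By (1.4), it is large when $x$, and then $p$, are large. Each term of $M$ is at most $2(\zeta(v)-1)_+/b_j$, so the variance is bounded by (1.1). Lemma 3.1 and (1.4) give (3.3) under the unconditioned law. The density bound and the uniform integrability of $W_p$ transfer it to the conditioned law. $\square$

**Proof of Theorem 1.4.** We use the bridge law again. Let $e$ be the rank of the lattice generated by the differences of points in the support of a same $\nu_i$. The vector $n-r$ lies in the coset of this lattice which carries $\sum_vD(v)$, and it is within $O(\sqrt N)$ of the mean.

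Gnedenko's local limit theorem holds for a product of $d$ powers of characteristic functions, with the same Fourier proof. It gives $\mathbb P(\sum_vD(v)=n-r)\ge cN^{-e/2}$. It also bounds every atom of the sum over half of each $V_i$ by $CN^{-e/2}$. So each half has a bounded density under the bridge law, and laws of large numbers remain valid under that law.

In particular, $K_{ij}/N\to\alpha_im_{ij}$ in probability. By (2.1), the determinant in (3.4) divided by $N^{d-1}$ is bounded, and by irreducibility it converges in probability to a positive constant. So laws of large numbers remain valid for the conditioned tree.

Take a single class and $h=\sqrt N$. The matrix $P$ converges to the irreducible matrix $(\alpha_im_{ij}/\alpha_j)_{j,i}$, whose stationary law is $\pi_j=\alpha_j\eta_j$. Thus $\tau$ is bounded, and $\omega(s)\sim\eta_j/\sqrt N$ for slots of type $j$. Finite second moments give $\max_v\theta(v)\to0$ and $\sum_v\gamma(v)\to\sigma^2$. Along subsequences on which these limits hold a.s., we are in the tree case, with no hub and $\beta=\sigma^2$.

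A positive proportion of the vertices own at least two slots. Hence $\psi^p(x)\ge cx^2$ for $x\le|n|/h$, and (3.3) holds. The limit is Aldous's tree with distances divided by $\sigma$. $\square$

## 4. Proof of Theorem 3.3

We work conditionally on the tables. Statements in probability extend to random tables by dominated convergence. We write "whp" for "with probability tending to one as $p\to\infty$", and random $o(\cdot)$ terms are understood in probability.

A uniform admissible system is sampled as follows. Choose the $d$ bottom slots uniformly among the admissible choices. Independently, give each slot $s$ an independent *position*, uniform on $[0,1/\omega(s)]$. Reset the positions of the bottom slots to $0$, and order each stack by position. By the law of large numbers, uniformly in $l$,
$$\text{the slot of rank }l\text{ in stack }j\text{ has position }\frac{l+o(l+h)}{\pi_jh}.\tag{4.1}$$
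Place all the slots of class $a$ on one half-line, at their positions. Foreign slots, visible slots and diagrams are then defined as in Section 3.1. Let $\Lambda_a^p(x)$ be the value of (2.2) for the slots of class $a$ below $x$. For $x\le L$, it is a function of the diagram at level $L$.

**Lemma 4.1.** *For every $L$, the diagram at level $L$ converges in total variation to that of $\Theta$.*

*Proof.* We first study the bottom slots. For a class $a$ and a nonempty $R\subset a$, let $w(R)$ be the sum of $\prod_{j\in a\setminus R}P(j,A(j))$ over the maps $A:a\setminus R\to a$ without cycles. By the matrix tree theorem, $w(R)$ is the principal minor of $I-P^a$ indexed by $a\setminus R$, and $w(\{j\})$ is proportional to $\pi_j^p$. For $j\notin R$, Cramer's rule identifies $w(R\cup\{j\})/w(R)$ with the mean number of visits to $j$ before hitting $R$, starting from $j$. Hence
$$w(R\cup\{j\})\le\tau\,w(R).\tag{4.2}$$

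Give each slot of type $j$ the mass $1/n_j$, and give each choice of bottom slots the product mass. Fix the foreign bottom slots, and let $R_a$ be the set of their types in class $a$. This set must be nonempty. The admissible choices of the other bottom slots have total mass at most $\prod_aw(R_a)$. If all $R_a$ are singletons, this mass is exactly $\prod_aw(R_a)$ when the induced map on classes is acyclic, and $0$ otherwise.

By (H3), the foreign slots of each type have total mass $O(1/h)$. So by (4.2), each additional foreign bottom slot in a class costs a factor $O(\tau/h)=o(1)$. In the tree case the slot of $\varnothing$ is always a bottom slot, and its mass is a common factor. The positivity required in the forest and tree cases now shows that whp each class has exactly one foreign bottom slot $s_a$. The law of $(s_a)$ is asymptotically proportional to $\prod_a\omega(s_a)$, restricted to acyclic choices.

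Call the other bottom slots *inner*. Given $(s_a)$, (4.2) shows that a slot $s$ of type $j$ is an inner bottom slot with probability at most $\tau/n_j=o(\omega(s))$. Likewise, two given slots are both inner bottom slots with probability $o(\omega(s)\omega(s'))$. By (H2) and (H3), the $\theta_a(v)$ are bounded, and so is the sum of $\omega(s)\omega(s')$ over pairs of distinct slots owned by a same vertex. A first moment bound shows that whp the inner bottom slots are invisible. Also, whp all the bottom slots had positions above $L$ before the reset.

We now turn to the other slots. Let $M_p\to\infty$, and call $v_u$ *large* if $u\le M_p$ and *small* otherwise. If $M_p$ grows slowly enough, then:

- the large vertices have their limiting classes, and $\sum_{u\le M_p}|\theta_a(v_u)-\theta_{ua}|\to0$;
- the sum of $\omega(s)^2$ over the slots of the large vertices tends to $0$;
- over the small vertices, $\varepsilon_p=\max_{a,v}\theta_a(v)\to0$, and the two sums in (H3) tend to $\beta_a$ and, for $a'\ne0$, to $q_{aa'}$.

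Each slot is below $L$ independently with probability $L\omega(s)$, and its position is then uniform. By Le Cam's inequality, the slots below $L$ of the large vertices and of $\varnothing$ can be coupled to agree whp with those of the hubs $u\le M_p$ and of $\varnothing$. In the limit model, whp no other hub is visible.

The probability that some small vertex has, below $L$, a foreign slot and another slot, or three slots of its own class, is $O(\varepsilon_p)$. Otherwise, a small vertex is visible through a single foreign slot or through a single pair of slots of its own class. These events are independent for different vertices and have probability $O(\varepsilon_p)$ each. Their total probabilities tend to $Lq_{aa'}$ and $L^2\beta_a/2$, and the positions involved are independent and uniform. Le Cam's inequality gives the remaining Poisson processes.

Finally, the small owners of foreign bottom slots are whp distinct and have no other slot below $L$. They play the role of new owners, with limiting weights $q_{aa'}$. $\square$

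The next lemma shows that the stacks of one class are emptied at proportional speeds.

**Lemma 4.2.** *There is a constant $C$, depending only on $d$ and $\pi$, such that the following hold.*

1. *Uniformly over feasible states $m$, classes $a$ and $i\in a$,*
$$|m_i/\pi_i-m_a|\le C\tau\Lambda(m)+o(|m|+h).$$
2. *Whp, for every feasible $m$ with $|m|\ge h$ and every class $a$ with $m_a\ge|m|/d$,*
$$\Lambda(m)\ge\min\big\{|m|/(C\tau),\ \Lambda_a^p(|m|/(4dh))\big\}.$$
3. *Whp, for all $y,z\ge1$, the number of rounds needed to go from a feasible state of size $zh$ to a size less than $4dyh$ is at most*
$$1+C\tau\log z+4dh\sum_a\int_{[y,\ z\wedge(n_a/h)]}\frac{dx}{\Lambda_a^p(x)}.$$

*Proof.* Let $f(j)$ be the mean hitting time of $i$ from $j$ under $P^a$. Then $0\le f\le\tau$, $f(i)=0$ and
$$(I-P^a)f(j)=1-1_{j=i}/\pi_i^p.\tag{4.3}$$
For a slot $s$ of type $j\in a$ whose owner has type $l\in a$, set $Y(s)=f(j)-f(l)$. Set $Y(s)=0$ if $s$ is foreign. For a uniform slot of type $j$, the mean of $Y$ is (4.3). Its second moment is $O(\tau)$, because
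$$\sum_{j,l}\pi_j^pP^a(j,l)(f(j)-f(l))^2=2\sum_j\pi_j^pf(j)\,(I-P^a)f(j)\le2\tau.$$

The maximal inequality for sampling without replacement [Se] bounds the second moment of the largest centred partial sum of $Y$, among the first $N$ slots, by $O(N\tau)$. Apply it with $N=2^kh$, $k\ge0$. Moving the bottom slot changes a partial sum by $O(\tau)=o(h)$. Thus the sum of $Y$ over the remaining slots of class $a$ is
$$m_a-m_i/\pi_i+o(|m|+h),$$
uniformly in $m$. The same argument, applied to $\tau1_{\{s\text{ foreign}\}}$, shows that the number $\Xi(m)$ of remaining foreign slots satisfies $\tau\Xi(m)=o(|m|+h)$.

On the other hand, this sum of $Y$ equals $\sum_{l\in a}f(l)(N_l-N_l')$. Here $N_l$ counts the remaining non-foreign slots of type $l$, and $N_l'$ counts the remaining non-foreign slots whose owner has type $l$. Feasibility gives $0\le m_l-\Phi_l(m)\le\Lambda(m)$. With (2.2), it follows that $N_l$ and $N_l'$ both differ from $m_l$ by at most $\Lambda(m)+\Xi(m)$. This proves part 1.

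Suppose that $\Lambda(m)<|m|/(C\tau)$, with $C$ large enough. Then part 1 gives $m_i\ge\pi_im_a/2$ for all $i\in a$. By (4.1), all the slots of class $a$ below $|m|/(4dh)$ remain. Part 2 follows from the monotonicity of (2.2).

By part 2, a round started at size $w\ge h$ removes at least
$$g(w)=\min\Big\{\frac w{C\tau},\ \min_{a:\,dn_a\ge w}\Lambda_a^p\Big(\frac w{4dh}\Big)\Big\}$$
vertices. Since $g$ is nondecreasing, the integral of $1/g$ over the sizes crossed by such a round is at least one. Integrating $1/g$ from $4dyh$ to $zh$ gives part 3. $\square$

Let $j_1,j_2,\dots$ be a periodic sequence of types which meets every class, and set $a_i={\rm cl}(j_i)$. Let $\xi_i^p$ be uniform on $V_{j_i}$, independently of each other and of the stacks. Set $F_k=F[\{\xi_1^p,\dots,\xi_k^p\}]$, and let $m(k)$ be the corresponding state, given by Lemma 2.2(2).

**Lemma 4.3.** *For fixed $k$, the rescaled tree $F_k$, with its root and marked vertices, converges in law to $R_k$. Jointly, $m_j(k)/h\to\pi_jx_{{\rm cl}(j)}(\mathbf k)$.*

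*Proof.* We make three successive choices. Each stated property will hold, for large $p$, outside an event of arbitrarily small probability.

First choose $y$ such that $x_a(\mathbf k)<y$ for all $a$. Next choose $k'$ such that $\mathbf k'_a>U_a(y)$ and $\mathbf k'_a>\mathbf k_a$ for all $a$. Since $\Lambda(m(k'))\le k'$, Lemma 4.2(2), Lemma 4.1 and (3.1) show that $|m(k')|/h$ is tight. By (4.1), we can finally choose $L>y$ such that all the slots remaining in state $m(k')$ are below $L$.

Couple the diagrams at level $L$ so that they agree whp. There are $O(h)$ slots below $L$, and $h=o(n_j)$. So whp the vertices $\xi_1^p,\dots,\xi_{k'}^p$ are distinct and own no slot below $L$. They are then exactly the leaves of $F_{k'}$.

Use the following rule. First peel down to $F_{k'}$. Then, for $i=k',\dots,1$, remove $\xi_i^p$ and continue with its successive ancestors, until reaching $\varnothing$ or a vertex which owns another remaining slot. We call this the $i$-th discrete walker. It traces the branch from $\xi_i^p$ to $F_{i-1}$.

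From $m(k')$ onwards we have $\Lambda(m)\le k'$. So Lemma 4.2(1) and (4.1) give, uniformly over these states,
$$\text{the slots of class }a\text{ below }m_a/h-o(1)\text{ remain, and those above }m_a/h+o(1)\text{ do not.}\tag{4.4}$$
The visible slots of a class have distinct positions. Hence whp those which remain always form an initial segment, and they are removed from the top down.

Let $x_a^0$ be the position of the lowest visible slot of class $a$ which is absent from $m(k')$, or $L$ if there is none. Invisible slots cancel in the count of leaves, so $\lambda(x^0)=\mathbf k'$. Since $U_a(x_a^0)\ge\lambda_a(x^0)>U_a(y)$, we have $x^0\ge x(\mathbf k)$.

Run the continuous walkers $k',\dots,1$ from $x^0$. A discrete walker, like a continuous one, passes invisible slots without stopping or changing class, and the two take the same decision at a visible slot. So they remove the same visible slots in the same order.

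By Lemma 3.2, the continuous state after the walkers $k',\dots,k+1$ is $x(\mathbf k)$. Every class has been visited by then, and walkers leave a class or stop only at visible slots. So the last discrete slot removed in class $a$ has position $x_a(\mathbf k)$. By (4.4), $m_a(k)/h=x_a(\mathbf k)+o(1)$, and Lemma 4.2(1) gives the limit of $m_j(k)/h$.

By (4.4) again, the number of steps of a discrete walker between two visible slots, divided by $h$, is the corresponding continuous length up to $o(1)$. The branches are glued at the same owners in both models. This proves the lemma. $\square$

**Proof of part 1.** Take the periodic sequence $1,\dots,d$ and assume (3.2). Since $\Lambda_a(x_a(\mathbf k))\le k$, (3.1) gives $|x(\mathbf k)|=o(k)$ a.s.

For $i\le k$, consider the distance from $\xi_i^p$ to the subforest spanned by the other $k-1$ marked vertices. These distances are the lengths of disjoint paths, so their sum is at most $|F_k|$. Those of a given type are exchangeable. By Lemma 4.3, the probability that a uniform vertex of type $j$ is at graph distance more than $\varepsilon h$ from $F_k$ tends to $0$ as $p\to\infty$ and then $k\to\infty$.

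Moreover, $|F_k|/h$ is tight. So for each $\varepsilon$ there is an $N$ such that, for large $p$ and with probability at least $1-\varepsilon$, $N$ balls of graph radius $2\varepsilon h$ cover a proportion $1-\varepsilon$ of each $V_j$. Let $\mu_j^{p,k}$ be the empirical measure of the marked vertices of type $j$ among the first $k$. The law of large numbers, applied to these balls, gives for the Prokhorov distance $d_P$ in the rescaled forest
$$\lim_k\limsup_p\mathbb P\big(d_P(\mu_j^p,\mu_j^{p,k})>\varepsilon\big)=0.\tag{4.5}$$

By Lemma 4.3, the corresponding empirical measures on $\mathcal T$ are Cauchy in probability, so they converge. Let $j$ and $j'$ have the same class. Replacing $j'$ by $j$ in the sequence of types does not change the limit in Lemma 4.3, and (4.5) then shows that the two limiting measures are equal.

Now $F$ is close to $F_k$ by (4.5), $F_k$ converges to $R_k$, and $R_k$ converges to $\mathcal T$, the approximating trees carrying their empirical measures. This proves GP convergence.

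Conversely, suppose that $\psi_a(x)/x$ is bounded with positive probability. On this event, the slots of stack $a$ form a Poisson process of finite rate. By (3.1), $x_a(\mathbf k)=O(k)$.

By Lemma 3.2, each walker started in stack $a$ begins by crossing a whole gap between consecutive slots. There is no branch point inside such a gap, and different walkers cross different gaps. By the law of large numbers, only $O(\varepsilon k)$ of the gaps below $x_a(\mathbf k)$ are shorter than $\varepsilon$. So for some $\varepsilon>0$, with positive probability, half of the leaves of class $a$ of $R_k$ are at distance at least $\varepsilon$ from all the other leaves, for all large $k$.

A GP limit would have samples distributed as these leaves [DGP]. But for samples from finitely many probability measures on a separable space, the mean proportion of such isolated points tends to $0$. So there is no GP limit. $\square$

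**Proof of part 3.** Here the probabilities include the randomness of the tables. Each leaf of $E_t(F)$ has a descendant $t$ generations later, and these descendants are at mutual distances at least $2t$. So $|E_t(F)|$ is bounded by a packing number times the height. This proves that the condition is necessary.

Assume that it holds. Let $t=\lceil\varepsilon h\rceil$, $t'=\lceil\delta h\rceil$ and $f(z)=1-e^{-z/h}$. By Proposition 2.1 and Lemma 2.2, $|E_t(F)|$ has the law of $|\Phi^t(n)|$, and $|E_t(F_k)|$ has the law of $|\Phi^t(m(k))|$.

Since $U_a(x_a(\mathbf k))\ge\mathbf k_a$, all the coordinates of $x(\mathbf k)$ tend to infinity. By the assumption and Lemma 4.3, the probability that $m(k)\ge\Phi^{t'}(n)$ tends to one as $p\to\infty$ and then $k\to\infty$. On this event, $\Phi^t(m(k))\ge\Phi^{t+t'}(n)$.

The number of vertices removed does not increase from one round to the next. Therefore
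$$|\Phi^t(n)|-|\Phi^{t+t'}(n)|\le\frac{t'}{\lfloor t/2\rfloor}\,|\Phi^{\lceil t/2\rceil}(n)|.$$
Letting $\delta\to0$, we obtain
$$\lim_k\limsup_p\mathbb E\big[f(|E_t(F)|)-f(|E_t(F_k)|)\big]=0.$$

The integrand is nonnegative, because $E_t(F_k)\subset E_t(F)$. If some vertex is at distance at least $2t$ from $F_k$, then $E_t(F)\setminus E_t(F_k)$ contains at least $t$ vertices. The integrand is then at least $\varepsilon e^{-|E_t(F)|/h}$. As $|E_t(F)|/h$ is tight, we conclude that
$$\lim_k\limsup_p\mathbb P\big(\text{some vertex is at distance at least }2t\text{ from }F_k\big)=0.$$

By Lemma 4.3, the trees $R_k$ are then Cauchy in probability for the Hausdorff distance. So $\mathcal T$ is compact and is their limit. The approximation argument of part 1 now applies in the GHP topology. $\square$

**Proof of part 4.** Before the bottom slots are reset, $\Lambda_a^p$ has mean $\psi_a^p$ and variance at most $2\psi_a^p$. Resetting can only increase it. By (3.3), $\psi_a^p(y)$ is large in probability when $y$, and then $p$, are large. So by Lemma 3.1, $\Lambda_a^p\ge\psi_a^p/4$ on $[y,\infty)$ with probability close to one.

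Apply Lemma 4.2(3) to the initial state $n$. For $y$ large enough and with probability close to one, fewer than $\delta h$ rounds reduce the size below $4dyh$. This is the condition of part 3. $\square$

**Proof of part 2.** Let $\ell_\varepsilon(k)$ be the length of the set of points of $R_k$ which have a descendant at distance $\varepsilon$. It is nondecreasing in $k$. By Lemmas 2.2 and 4.3, it is the limit in law of $|\Phi^{\lfloor\varepsilon h\rfloor}(m(k))|/h$.

The tree $\mathcal T$ is compact if and only if $\sup_k\ell_\varepsilon(k)<\infty$ for every $\varepsilon$. Necessity follows from the packing argument of part 3. Sufficiency holds because a tree of finite length is totally bounded.

Apply Lemma 4.2(3) to $m(k)$, whose size is $O(h)$ in probability, and use Lemma 4.1. This gives, for all $k$,
$$\mathbb P\big(\ell_\varepsilon(k)>4dy\big)\le\mathbb P\Big(4d\sum_a\int_y^\infty\frac{dx}{\Lambda_a(x)}\ge\frac\varepsilon2\Big).$$
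If all the integrals $\int^\infty dx/\psi_a$ converge, then by (3.1) the right side tends to $0$ as $y\to\infty$. So $\mathcal T$ is a.s. compact.

Suppose instead that the integral diverges for a class $a$. Perform rounds from $m(k)$, coupling the diagrams at a large level. There are never more than $k$ leaves, so (4.4) applies. While $m_a/h\in[l,l+1]$, a round therefore removes at most $U_a(l+2)$ vertices of class $a$. The number of rounds needed to bring $m_a$ below $yh$ is thus at least
$$(1-o(1))\,h\sum_{y\le l\le x_a(\mathbf k)-2}\frac1{U_a(l+2)}.$$

Now $U_a(l)-\Lambda_a(l)$ is at most the number of foreign slots of stack $a$ below $l$, which is $O(l)$. By (3.1), $U_a(l)=O(\psi_a(l))$ a.s., so the sum tends to infinity with $k$. For every $y$, it follows that $\mathbb P(\ell_\varepsilon(k)\ge y)\to1$. Hence $\mathcal T$ is a.s. not compact. $\square$
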